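\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
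\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator*{\colim}{colim}

\title{Weibel's conjecture for noncommutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove both parts of Weibel's conjecture, vanishing and regularity, for $K$-theory twisted by any connective dg-algebra whose $\pi_0$ is finite over the base. No smoothness, flatness or Noetherian hypothesis is needed. We deduce the conjecture for Noetherian rings satisfying a polynomial identity. We then show that it is false for general Noetherian rings: over every field there is a left and right Noetherian algebra of Krull dimension one with $K_{-i}\neq 0$ for all $i\geq 2$.
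\end{abstract}

\section{Introduction}

The negative $K$-groups of a ring $R$, commutative or not, are obtained from $K_0$ by Bass's formula \cite[XII.7]{Bass}
\[
K_{-i-1}(R)=\coker\big(K_{-i}(R[t])\oplus K_{-i}(R[t^{-1}])\to K_{-i}(R[t^{\pm1}])\big).
\]
For $R$ commutative Noetherian of dimension $d$, Weibel \cite[Question 2.9]{Wei80} asked whether $K_{-i}(R)=0$ for $i>d$, and whether $K_{-d}$ is unchanged by adjoining polynomial variables. Kerz--Strunk--Tamme \cite{KST} proved both statements. Kelly--Saito--Tamme \cite{KSaT} extended them to quasi-compact quasi-separated (qcqs) schemes, with $d$ the valuative dimension. Kelly \cite{Kelly} showed that Krull dimension gives no bound for non-Noetherian commutative rings.

Less is known with noncommutative coefficients. Carter \cite{Carter} proved vanishing for integral group rings of finite groups. Stapleton \cite{Sta} proved vanishing for smooth proper connective dg-algebras over a Noetherian scheme, and regularity in degrees below $-d$. Sadhu \cite{Sadhu} treats the boundary degree $-d$ for Azumaya algebras over a Noetherian scheme, and also considers Pr\"ufer bases. We remove the smoothness and Noetherian hypotheses, weaken properness, and include the boundary degree.

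\begin{theorem}\label{main}
Let $X$ be a qcqs scheme of finite valuative dimension $d$. Let $\cA$ be a sheaf of connective quasi-coherent dg-algebras on $X$ such that $\pi_0\cA$ is a finite type $\OO_X$-module, or more generally is locally finite (Definition \ref{def}). Then
\begin{enumerate}
\item $K^{\cA}_{-i}(X)=0$ for $i>d$;
\item $K^{\cA}_{-i}(X)\to K^{\cA}_{-i}(\mathbb{A}^r_X)$ is an isomorphism for $i\geq d$ and $r\geq0$.
\end{enumerate}
\end{theorem}

The valuative dimension of a Noetherian scheme is its Krull dimension, so this contains \cite[Theorem 1.1]{Sta}. It also covers every module-finite algebra over a commutative Noetherian ring, such as an arbitrary order or a modular group algebra.

One would like to dispense with the commutative base altogether. A right Noetherian ring has a Krull dimension of its own, in the sense of Gabriel--Rentschler \cite[Chapter 6]{MR}, and the natural statement is Weibel's conjecture for all such rings. It holds in the presence of a polynomial identity.

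\begin{theorem}\label{pi}
Let $R$ be a right Noetherian PI ring of finite Krull dimension $d$. Then $K_{-i}(R)=0$ for $i>d$, and $K_{-i}(R)\cong K_{-i}(R[t_1,\dots,t_r])$ for $i\geq d$ and $r\geq 0$.
\end{theorem}

The centre of such a ring need not be Noetherian, so the proof needs Theorem \ref{main} over non-Noetherian bases. Without a polynomial identity the conjecture fails in the first possible dimension, and no bound replaces it.

\begin{theorem}\label{counter}
For every field $k$ there is a left and right Noetherian $k$-algebra $R$, of Krull dimension one on both sides, such that $K_{-i}(R)\neq0$ for all $i\geq2$. It is free of rank two on each side over a hereditary Noetherian domain.
\end{theorem}

The method of \cite{KS,KST,Sta} kills a negative class by making a module perfect on a blow-up. In the twisted setting this is the step that uses smoothness. We instead pass to all blow-ups at once, as in \cite{KM,EHIK}, which leaves finite algebras over valuation rings. After henselizing, we compare such an algebra with matrix rings over valuation rings of division algebras.

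Section 2 sets up twisted $K$-theory, and Section 3 shows that the classes in question survive blowing up. Theorems \ref{main} and \ref{pi} are proved in Section 4. Section 5 constructs the counterexample, using the theory of free algebras due to Cohn and Schofield.

\medskip
\noindent\textbf{Conventions:} $K$ is nonconnective $K$-theory, viewed as a localizing invariant \cite{BGT}. A spectrum is \emph{$c$-connective} if $\pi_j=0$ for $j<c$, and \emph{connective} if it is $0$-connective. Modules are right modules unless stated otherwise. A \emph{finite} algebra is one that is finitely generated as a module. We write $\vdim$ for valuative dimension and $\Kdim$ for Gabriel--Rentschler dimension.

\section{Twisted $K$-theory}

\begin{defin}\label{def}
Let $\cA$ be a sheaf of quasi-coherent dg-algebras on a qcqs scheme $X$. For a qcqs $X$-scheme $Y$, put
\[
K^{\cA}(Y)=K\big(\Perf(Y)\otimes_{\Perf(X)}\Perf(\cA)\big).
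\]
This is the $K$-theory of perfect modules over the derived pullback of $\cA$. We call $\pi_0\cA$ \emph{locally finite} if each stalk $(\pi_0\cA)_x$ is a filtered union of finite $\OO_{X,x}$-subalgebras.
\end{defin}

Local finiteness is preserved by pullback and by quotients. To treat the two parts of the conjecture together, fix $r\geq0$. For a $\ZZ$-linear stable $\infty$-category $\cC$ set
\[
W(\cC)=K(\cC)\oplus\fib\big(K(\cC)\to K(\cC\otimes_\ZZ\ZZ[t_1,\dots,t_r])\big).
\]
Define $W(A)$ for a ring $A$, and $W^{\cA}(Y)$, in the same way as for $K$, and write $W_j=\pi_jW$. The map in the formula is split injective. Hence Theorem \ref{main} says exactly that $W^{\cA}(X)$ is $(-d)$-connective for every $r$.

The invariant $W$ is localizing and commutes with filtered colimits. So $W^{\cA}$ satisfies Nisnevich descent \cite[Proposition A.15]{CMNN} and the projective bundle formula, and it takes cofiltered limits with affine transition maps to colimits.

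A \emph{Milnor square} is given by a ring map $A\to B$ carrying an ideal $I$ isomorphically onto an ideal of $B$. Its other two corners are $A/I$ and $B/I$.

\begin{lemma}\label{rings}
\textup{(a)} Let $A\to B$ be a map of connective dg-algebras. Suppose $\pi_0A\to\pi_0B$ is onto and its kernel is a filtered union of nilpotent ideals. Then the fibre of $W(A)\to W(B)$ is connective.

\textup{(b)} The total fibre of $W$ on a Milnor square is connective.
\end{lemma}
\begin{proof}
Both hypotheses persist after adjoining $t_1,\dots,t_r$. It is therefore enough to know that the corresponding fibres for $K$ are $1$-connective. In (a), the groups $K_j$ with $j\leq1$ depend only on $\pi_0$ (see \cite[Theorem 9.53]{BGT} for $j\le 0$). A quotient by a nilpotent ideal is bijective on $K_j$ for $j\leq0$ and surjective on $K_1$. In (b), the map $K_j(A,I)\to K_j(B,I)$ is bijective for $j\leq0$ and surjective for $j=1$. See \cite[Chapter III]{Kbook} for these facts.
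\end{proof}

In particular $W(A)$ is connective when $A$ is Artinian, since semisimple rings are regular. The next lemma is the form for spectral spaces of an argument of Kerz--Strunk \cite{KS}; compare \cite[Section 3]{CM}.

\begin{lemma}\label{stalks}
Let $\cG$ be a sheaf of spectra on a spectral space $X$ of finite Krull dimension. If $\cG_x$ is $(\dim\overline{\{x\}}-d)$-connective for every $x$, then $\cG(X)$ is $(-d)$-connective.
\end{lemma}
\begin{proof}
A spectral space of dimension $\leq e$ has homotopy dimension $\leq e$, and so cohomological dimension $\leq e$ \cite[Theorem 3.12]{CM}. The descent spectral sequence therefore converges, and it suffices to show that $H^p(X,\pi_q\cG)=0$ for $p>q+d$.

The stalk of $\pi_q\cG$ at $x$ vanishes unless $\dim\overline{\{x\}}\leq q+d$. The support of a section over a quasi-compact open is pro-constructible. Its closure thus consists of specializations of its points, and has dimension $\leq q+d$. So $\pi_q\cG$ is a filtered union of sheaves supported on closed sets of dimension $\leq q+d$. Cohomology on $X$ commutes with filtered colimits, and the claim follows.
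\end{proof}

\begin{corollary}\label{global}
Let $Y$ be a qcqs scheme of Krull dimension $\leq d$, and let $i>d$.

\textup{(a)} A map $\cA\to\cB$ whose stalks are as in Lemma \ref{rings}(a) induces $W^{\cA}_{-i}(Y)\cong W^{\cB}_{-i}(Y)$.

\textup{(b)} A Milnor square of quasi-coherent $\OO_Y$-algebras gives an exact sequence
\begin{equation}\label{mv}
W_{-i+1}^{\cB/\cI}(Y)\to W_{-i}^{\cA}(Y)\to W_{-i}^{\cB}(Y)\oplus W_{-i}^{\cA/\cI}(Y)\to W_{-i}^{\cB/\cI}(Y).\tag{$\dagger$}
\end{equation}
For a Milnor square of rings the same sequence is exact for all $i\geq1$.
\end{corollary}
\begin{proof}
The fibre, respectively total fibre, is a Zariski sheaf with connective stalks. Its global sections are $(-d)$-connective by Lemma \ref{stalks}. For rings use Lemma \ref{rings}(b) directly.
\end{proof}

The valuative dimension of a domain is the supremum of the ranks of the valuation rings lying between it and its fraction field. For a scheme one takes the supremum over integral affine subschemes. We use the following facts from \cite[Proposition 2.3.2]{EHIK}.
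\begin{itemize}
\item $\dim Y\leq\vdim Y$, with equality if $Y$ is Noetherian, and $\vdim\PP^1_Y=\vdim Y+1$.
\item $\vdim Y$ is the maximum of the valuative dimensions of the members of any finite closed cover. It is unchanged by proper birational maps of integral schemes.
\item A closed subscheme containing no generic point of $Y$ has valuative dimension $\leq\vdim Y-1$.
\end{itemize}
We also need the inequality
\begin{equation}\label{dimineq}
\vdim\OO_{Y,y}+\dim\overline{\{y\}}\leq\vdim Y.
\end{equation}
To see it, let $y'$ be a proper specialization of $y$, and let $V$ be a valuation ring computing $\vdim\OO_{Y,y}$. The image of $\OO_{Y,y'}$ in the residue field of $V$ is a local domain that is not a field. Composing $V$ with a valuation ring dominating this image raises the rank. So $\vdim\OO_{Y,y'}>\vdim\OO_{Y,y}$, which gives (\ref{dimineq}).

\section{Negative twisted $K$-theory classes under blow-ups}

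We prove Theorem \ref{main} by induction on $d$. In this section, and in Section 4 until the theorem is proved, we fix $d\geq0$ and \emph{assume the theorem for schemes of valuative dimension less than $d$}. For $d=0$ this concerns only the empty scheme. All twisting algebras are connective with locally finite $\pi_0$.

\begin{lemma}\label{closed}
Let $Y$ be qcqs with $\vdim Y\leq d$. Let $Y_1,Y_2$ be closed subschemes that cover $Y$ as a set, with $\vdim(Y_1\cap Y_2)\leq d-1$. Then for $i>d$,
\[
W^{\cA}_{-i}(Y)\cong W^{\cA}_{-i}(Y_1)\oplus W^{\cA}_{-i}(Y_2).
\]
\end{lemma}
\begin{proof}
Let $I_1,I_2$ be the ideal sheaves. By Corollary \ref{global}(a) we may take $\cA$ to be a discrete algebra on $Y$, and replace its derived pullback to $Y_j$ by $\cA/I_j\cA$.

The square of $I_1\cA\cap I_2\cA$ lies in $I_1I_2\cA$, which is locally generated by central nilpotent elements. So on stalks $I_1\cA\cap I_2\cA$ is a filtered union of nilpotent ideals, and we may divide $\cA$ by it. Now $\cA\to\cA/I_2\cA$ and the ideal $I_1\cA$ form a Milnor square. Its last corner lives on $Y_1\cap Y_2$, so the outer terms of (\ref{mv}) vanish by induction.
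\end{proof}

Let $X=\Spec R$ for a domain $R$ with fraction field $L$. For a finite set $S\subset L^\times$, let $X_S\subset X\times(\PP^1)^S$ be the reduced closure of the $L$-point with coordinates $S$. The following is an elementary case of the use of derived blow-ups in \cite{Kerz,KSaT}.

\begin{proposition}\label{blowup}
If $\vdim X\leq d$ and $i>d$, then $W^{\cA}_{-i}(X)\to W^{\cA}_{-i}(X_S)$ is injective.
\end{proposition}
\begin{proof}
We add one element $f/g$ at a time, with $f,g\in R\setminus\{0\}$. Put $Y=X_S$ and $Y'=X_{S\cup\{f/g\}}\subset\PP^1_Y$. Both are integral of valuative dimension $\leq d$. Let $\tilde Y\subset\PP^1_Y$ be the zero scheme of $gu-fv$, where $u,v$ are the homogeneous coordinates, and let $\pi:\tilde Y\to Y$ be the projection.

Since $\PP^1_Y$ is integral, $\tilde Y$ is a Cartier divisor, and $\OO_{\tilde Y}$ is resolved by $\OO(-1)\to\OO$. Hence $R\pi_*$ preserves perfect complexes and $R\pi_*\OO_{\tilde Y}=\OO_Y$. By the projection formula, $R\pi_*$ is a $\Perf(Y)$-linear retraction of $L\pi^*$. Therefore $W^{\cA}(Y)\to W^{\cA}(\tilde Y)$ is split injective.

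Let $Z\subset Y$ be cut out by $f$ and $g$. Then $\pi$ is an isomorphism away from $Z$, so $\tilde Y=Y'\cup\PP^1_Z$ as a set. Both $Z\subset Y$ and $Y'\cap\PP^1_Z\subset Y'$ miss the generic point, so they have valuative dimension $\leq d-1$. It follows that $\vdim\tilde Y\leq d$ and that Lemma \ref{closed} applies. By induction $W^{\cA}_{-i}(\PP^1_Z)=W^{\cA}_{-i}(Z)^2=0$. Thus $W^{\cA}_{-i}(\tilde Y)\cong W^{\cA}_{-i}(Y')$.
\end{proof}

\section{Weibel's conjecture for finite algebras}

We start with valuation rings of division rings. The commutative case of the next lemma is in \cite{KM}, and the graded argument is the classical proof that polynomial rings over a valuation ring are coherent.

\begin{lemma}\label{division}
Let $O$ be the ring of a valuation on a division ring. Then $W(O)$ is connective.
\end{lemma}
\begin{proof}
The ring $O$ is local, with maximal ideal $\mm$ and residue division ring $\kappa$. Finitely generated submodules of free $O$-modules are free. Let $P=O[z,t_1,\dots,t_r,s_1,\dots,s_q]$, with all variables central of degree one.

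Let $N$ be a finitely generated graded submodule of a graded free $P$-module. Each graded piece of $N$ is finite free over $O$. Choose a finitely generated graded free module $G$ surjecting onto $N$, with kernel $N'$. The sequence $0\to N'\to G\to N\to0$ splits over $O$ in each degree. So $N'/N'\mm$ embeds in $G/G\mm$, and is finitely generated over the Noetherian ring $\kappa[z,t,s]$. Nakayama's lemma in each degree shows that $N'$ is finitely generated.

Repeating this gives a resolution of $N$ by finitely generated graded free modules that stays exact modulo $\mm$. By Hilbert's syzygy theorem, some syzygy is graded free modulo $\mm$. Its graded pieces are finite free over $O$, so a lift of a homogeneous basis is a basis. Thus every finitely presented graded $P$-module has a finite free resolution.

Setting $z=1$ and inverting the $s_j$ is an exact functor on graded $P$-modules. Every finitely presented $O[t,s^{\pm1}]$-module is in its image. Hence $K_0(O[t,s^{\pm1}])$ is generated by the free module of rank one, and equals $K_0(O)$. By Bass's formula $K_{-i}(O)=K_{-i}(O[t])=0$ for $i\geq1$, and we also have $K_0(O[t])=K_0(O)$.
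\end{proof}

We will twice use Shirshov's theorem \cite[Section 13.8]{MR}. It says that a PI algebra over a commutative ring is finite if it is generated by finitely many elements all of whose products are integral.

\begin{proposition}\label{valuation}
Let $V$ be a valuation ring of rank $d$ and $A$ a finite $V$-algebra. Then $W(A)$ is $(-d)$-connective.
\end{proposition}
\begin{proof}
If $d=0$ then $A$ is Artinian. So assume $d\geq1$, and fix $i>d$.

\emph{Reduction to henselian $V$.} Choose $c\in V$ lying in the maximal ideal and in no other prime. The henselization $V^h$ is a valuation ring with the same value group, so $V[1/c]$ and $V^h[1/c]$ have rank $d-1$. By Nisnevich descent and passage to the limit, $W(A)\to W(A\otimes V^h)$ has the same fibre as $W(A[1/c])\to W(A\otimes V^h[1/c])$. The latter is a map of $(1-d)$-connective spectra by induction, so the fibre is $(-d)$-connective. We may therefore assume $V$ is henselian. Let $L$ be its fraction field.

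\emph{Changing the algebra.} Consider a Milnor square of finite $V$-algebras $A\to B$ in which $A/I$ and $B/I$ are killed by some nonzero $c\in V$. Since $\vdim V/c\leq d-1$, induction and (\ref{mv}) give
\begin{equation}\label{change}
W_{-i}(A)\cong W_{-i}(B).
\end{equation}
The quotient of $A$ by its $V$-torsion ideal $A_{\rm tors}$ is free. So $A_{\rm tors}$ is a finitely generated summand, killed by some $c\neq0$, and $cA\cap A_{\rm tors}=0$. Applying (\ref{change}) with $I=cA$, we may assume $A\subset A_L=A\otimes_VL$. By Lemma \ref{rings}(a) we may also divide by the nilpotent ideal $A\cap\operatorname{rad}(A_L)$. Now
\[
A_L=\prod_j\End_{\Delta_j}(\Delta_j^{n_j})
\]
for finite-dimensional division algebras $\Delta_j$ over $L$.

\emph{Comparison with a regular order.} As $V$ is henselian, its valuation extends to $\Delta_j$, and the valuation ring $O_j$ consists of the elements integral over $V$ \cite{Wad}. The right $O_j$-module $M_j=A\cdot O_j^{n_j}\subset\Delta_j^{n_j}$ is finitely generated, hence free of rank $n_j$. It is stable under $A$. Thus
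\[
A\subset B:=\prod_j\End_{O_j}(M_j)\cong\prod_jM_{n_j}(O_j),\qquad B\subset A_L.
\]
By Shirshov's theorem each $O_j$ is a filtered union of finite $V$-subalgebras. So $B$ is a filtered union of finite subalgebras $B'\supset A$. For each of them $cB'\subset A$ for some $c\neq0$, and (\ref{change}) applies with $I=cB'$. In the colimit, $W_{-i}(A)\cong W_{-i}(B)=\bigoplus_jW_{-i}(O_j)$. This is zero by Lemma \ref{division}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $W(A)$ is $(-d)$-connective when $A$ is a finite algebra over a commutative ring $R$ with $\vdim R\leq d$. Write $\cA$ for the associated sheaf.

Suppose $R$ is a domain, and put $X=\Spec R$. The limit $\mathfrak X=\lim_SX_S$ is the Riemann--Zariski space of $X$; see \cite[Section 2.2]{EHIK}. It is a spectral space whose points are the valuation rings $V\supset R$ of the fraction field, and its local ring at $V$ is $V$. Specialization is passage to a smaller valuation ring, so $\rk V+\dim\overline{\{V\}}\leq d$.

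Every quasi-compact open $U\subset\mathfrak X$ is the preimage of an open $U_S\subset X_S$ for all large $S$. The rule $\cG(U)=\colim_SW^{\cA}(U_S)$ satisfies Mayer--Vietoris, and so defines a sheaf on $\mathfrak X$. Its stalk at $V$ is $W(A\otimes^{\mathbb L}_RV)$. This is $(-\rk V)$-connective, by induction if $\rk V<d$, and by Proposition \ref{valuation} and Lemma \ref{rings}(a) if $\rk V=d$. Lemma \ref{stalks} gives $\colim_SW^{\cA}_{-i}(X_S)=0$ for $i>d$. By Proposition \ref{blowup}, $W_{-i}(A)=0$.

Now let $R$ be arbitrary, and suppose $0\neq\gamma\in W_{-i}(A)$ with $i>d$. Since $W$ commutes with filtered colimits, Zorn's lemma gives an ideal $J$ maximal among those for which $\gamma$ is nonzero in $W_{-i}(A/JA)$. Replace $R$ by $R/J$, so that $\gamma$ dies over every proper quotient of $R$. Then $R$ is reduced, by Lemma \ref{rings}(a).

Let $0\neq f\in R$. The closed subschemes $V(f)$ and $V(\Ann f)$ cover $\Spec R$. Their intersection contains no minimal prime, because the localization of $R$ at a minimal prime is a field. As $\gamma$ dies on $V(f)$, Lemma \ref{closed} shows that it survives on $V(\Ann f)$. Hence $\Ann f=0$. So $R$ is a domain, which contradicts the previous case.

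Finally let $X$ and $\cA$ be as in the theorem. By what we have just proved, the induction hypothesis, filtered colimits and Lemma \ref{rings}(a), the stalk $W(\cA_x)$ is $(-\vdim\OO_{X,x})$-connective for every $x$. We conclude by (\ref{dimineq}) and Lemma \ref{stalks}.
\end{proof}

We pass to PI rings through the trace ring. The facts we need about a right Noetherian ring $R$ are in \cite[Sections 6.3--6.5]{MR}. Chains of primes have length at most $\Kdim R$; one has $\Kdim R[x]=\Kdim R+1$; and dividing by an ideal that contains a regular element lowers $\Kdim$.

\begin{proof}[Proof of Theorem \ref{pi}]
We show by induction on $d$ that $W(R)$ is $(-d)$-connective. If $d=0$ then $R$ is Artinian. In general we may assume $R$ is semiprime, by Lemma \ref{rings}(a). Suppose there are several minimal primes. Let $I$ be one of them and $J$ the intersection of the others. Then $I\cap J=0$, and $I+J$ is essential, so it contains a regular element. By (\ref{mv}) and induction on $d$ it suffices to treat $R/I$ and $R/J$. Repeating this, we may assume $R$ is prime.

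The quotient ring $Q$ of $R$ is central simple, by Posner's theorem. Let $C$ be the subring of its centre generated by the centre of $R$ and the coefficients of the reduced characteristic polynomials of elements of $R$. Let $B=CR\subset Q$ be the trace ring. The rings $R$ and $B$ share an ideal $I$ that contains a nonzero central element $c$ \cite[Section 13.9]{MR}. Since $B\cong cB\subset R$ as a right $R$-module, $B$ is a prime right Noetherian PI ring with $\Kdim B\leq d$. Both $R/I$ and $B/I$ have dimension less than $d$, so (\ref{mv}) gives $W_{-i}(R)\cong W_{-i}(B)$ for $i>d$.

Every element of $R$ is integral over $C$, by Cayley--Hamilton. By Shirshov's theorem $B$ is a filtered union of finite $C$-algebras. Theorem \ref{main} therefore finishes the proof once we know that $\vdim C\leq d$.

Suppose a valuation ring of $\operatorname{Frac}C$ contains $C$ and has a chain of primes $0=\pp_0\subsetneq\dots\subsetneq\pp_e$. Choose $x_j\in\pp_j\setminus\pp_{j-1}$. Then $C[x_1,\dots,x_e]$ has dimension $\geq e$. It is the quotient of the polynomial ring $C'=C[X_1,\dots,X_e]$ by a prime of height $e$. Thus $C'$ has a chain of primes of length $2e$ starting at $0$.

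This chain lifts to the prime ring $B'=B[X_1,\dots,X_e]$. Indeed, let $P\subset B'$ be a prime over $\pp$, and let $\pp'\supset\pp$ be prime. The determinant trick in the finite subalgebras of $B'/P$ gives $(P+\pp'B')\cap C'=\pp'$. An ideal that contains $P+\pp'B'$ and is maximal among those missing $C'\setminus\pp'$ is then a prime over $\pp'$. Hence $2e\leq\Kdim B'\leq d+e$, and $e\leq d$.
\end{proof}

\begin{rem}
The bound in Theorem \ref{main} is attained by $\cA=\OO_X$ on the spectrum of the $n$-dimensional ring $E$ of Proposition \ref{free} below. Regarding $E$ as an algebra over a field shows that a finiteness hypothesis is necessary. Valuative dimension cannot be replaced by Krull dimension \cite{Kelly}. Connectivity cannot be dropped, even for smooth proper algebras: the base change of a smooth quartic surface to $k[t]/(t^2)$ has $K_{-1}\neq0$ \cite[Remark 4.4]{Sta}. We do not address smooth proper nonconnective algebras over a field.
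\end{rem}

\section{A Noetherian counterexample}

Fix a field $k$. We first put negative $K$-theory into a rank two extension of a free algebra. We then localize the free algebra until it becomes Noetherian, without losing any classes.

\begin{defin}
A \emph{differential algebra} is a $k$-algebra $B$ with an automorphism $\sigma$ and a $k$-linear map $\delta:B\to B$ such that
\[
\sigma^2=1,\qquad\delta(ab)=\delta(a)b+\sigma(a)\delta(b),\qquad\delta\sigma+\sigma\delta=0,\qquad\delta^2=0.
\]
The structure is \emph{trivial} if $\sigma=1$ and $\delta=0$. We write $H(B)$ for the ring $\ker\delta/\operatorname{im}\delta$, and put
\[
B\la\eps\ra=B\oplus B\eps=B\oplus\eps B,\qquad \eps a=\sigma(a)\eps+\delta(a),\qquad\eps^2=0.
\]
\end{defin}

The map $\delta\sigma+\sigma\delta$ is a twisted derivation, and once it vanishes $\delta^2$ is a derivation. So the last two axioms can be checked on generators. They make $\eps^2$ central in the Ore extension $B[\eps;\sigma,\delta]$, and $B\la\eps\ra$ is the quotient by $\eps^2$.

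Let $\cP(B)\subset D(B\la\eps\ra)$ consist of the complexes that are perfect over $B$. Let $\Phi(B)$ be the $K$-theory of the Verdier quotient $\cP(B)/\Perf(B\la\eps\ra)$. There is a fibre sequence
\begin{equation}\label{fibre}
K(B\la\eps\ra)\to K(\cP(B))\to\Phi(B).
\end{equation}
It is natural in $B$, because derived base change along $B\la\eps\ra\to B'\la\eps\ra$ is $-\otimes^{\mathbb L}_BB'$ on underlying complexes.

\begin{lemma}\label{gtheory}
If $B$ is a differential algebra whose underlying algebra is free on a finite set $X$, then $K_{-i}(\cP(B))=0$ for $i\geq1$.
\end{lemma}
\begin{proof}
The ring $B[t_1,\dots,t_q]$ is coherent. This is known \cite{Aberg}, and here is a short proof. After homogenizing with a central variable $z$, it suffices to consider a map $G_1\to G_0$ of finitely generated graded free modules over $S=k[t,z]\la X\ra$, where $z$ and $X$ have degree one. Let $N$ be its kernel. The left module $S/(X)=k[t,z]$ has a free resolution of length one, so $\Tor_2^S(-,k[t,z])=0$. Hence $N/N(X)$ embeds in $G_1/G_1(X)$ and is finitely generated. By the graded Nakayama lemma, so is $N$.

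Call a ring $\Lambda$ \emph{stably coherent} if all the rings $\Lambda[t_1,\dots,t_q]$ are right coherent. Write $\cD(\Lambda)$ for the complexes with bounded, finitely presented cohomology. The ring $B\la\eps\ra$ is finite free over $B$, so it is stably coherent. Since $B$ is hereditary, $\cP(B)=\cD(B\la\eps\ra)$.

We show that $K_{-i}(\cD(\Lambda))=0$ for all stably coherent $\Lambda$, following Schlichting \cite{Sch}. The case $i=1$ holds for any category with a bounded $t$-structure \cite[Theorem 1.1]{AGH}. For the inductive step use the localization sequence
\[
\mathcal N\to\cD(\Lambda[t])\to\cD(\Lambda[t^{\pm1}]),
\]
where $\mathcal N$ consists of the complexes with $t$-power torsion cohomology. Letting $t$ act by zero gives a functor $\cD(\Lambda)\to\mathcal N$, which is split by forgetting $t$. Its composite to $\cD(\Lambda[t])$ is the cofibre of $t:M[t]\to M[t]$, and so is zero on $K$-groups. Therefore $K_{-i-1}(\cD(\Lambda))$ is a subquotient of $K_{-i}(\cD(\Lambda[t^{\pm1}]))$. The ring $\Lambda[t^{\pm1}]$ is again stably coherent, so this group is zero by induction.
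\end{proof}

\begin{proposition}\label{free}
For each $n\geq1$ there is a differential algebra $B_n$, free on a finite set, that admits a map of differential algebras $B_n\to k$ and has $K_{-n-1}(B_n\la\eps\ra)\neq0$.
\end{proposition}
\begin{proof}
Consider the boundary of the algebraic $(n+1)$-simplex,
\[
E=k[x_0,\dots,x_{n+1}]\big/\big(\textstyle\sum x_j-1,\ \prod x_j\big),
\]
with the trivial differential structure. Write $E=k\la x_0,\dots,x_{n+1}\ra/(\rho_1,\dots,\rho_l)$, including the commutators among the $\rho_j$. Set
\[
B_n=k\la x_0,\dots,x_{n+1},h_1,\dots,h_l\ra,\qquad\sigma x_j=x_j,\quad\sigma h_j=-h_j,\quad\delta x_j=0,\quad\delta h_j=\rho_j.
\]
Killing the $h_j$ gives a map of differential algebras $B_n\to E$, and a $k$-point of $E$ then gives $B_n\to k$. For $u,v\in k\la x\ra$ we have $u\rho_jv=\delta(uh_jv)$. So $x_j\mapsto x_j$ defines a ring map $\iota:E\to H(B_n)$, which is a section of $H(B_n)\to H(E)=E$.

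\emph{A natural map $\theta_B:K_{-n}(H(B))\to\pi_{-n}\Phi(B)$.} For any differential algebra $B$, the module $M_B=B\la\eps\ra/\eps B$ is free of rank one over $B$, and its formation commutes with base change. If $\delta a=0$ then $a\eps=\eps\sigma(a)$, so left multiplication by $a$ is an endomorphism of $M_B$. If $a=\delta b$, this endomorphism factors through the map $M_B\to B\la\eps\ra$ sending $1$ to $-\sigma(b)\eps=\delta b-\eps b$.

Let $\mathcal E$ be the endomorphism ring spectrum of $M_B$ in $\cP(B)/\Perf(B\la\eps\ra)$. We have just produced a natural ring map $H(B)\to\pi_0\mathcal E$. Using \cite[Theorem 9.53]{BGT} for the isomorphism, define $\theta_B$ as the composite
\[
K_{-n}(H(B))\to K_{-n}(\pi_0\mathcal E)\cong K_{-n}(\tau_{\geq0}\mathcal E)\to K_{-n}(\mathcal E)\to\pi_{-n}\Phi(B).
\]
When the structure on $B$ is trivial, letting $\eps$ act by zero gives a functor $\Perf(B)\to\cP(B)$. This yields a natural map of spectra $K(B)\to\Phi(B)$, which induces $\theta_B$.

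\emph{The map $\theta_E$ is nonzero.} For a nonempty proper subset $I\subset\{0,\dots,n+1\}$, let $E_I=E/(x_j:j\in I)$. This is a polynomial ring over $k$. So $\cP(E_I)$ is the bounded derived category of finitely generated $E_I[\eps]/(\eps^2)$-modules. By d\'evissage, nil-invariance and \cite{Sch}, the first two terms of (\ref{fibre}) for $E_I$ are connective, and on $\pi_0$ the map between them is $2:\ZZ\to\ZZ$. Hence $\Phi(E_I)$ is connective, and $K(E_I)\to\Phi(E_I)$ is the reduction $\ZZ\to\ZZ/2$ on $\pi_0$.

The nerve of the poset of these $I$ is the sphere $S^n$. Restricting to the $E_I$, truncating to $\pi_0$, and taking the homotopy limit over $I$ gives a commutative square
\[
\begin{array}{ccc}
K_{-n}(E)&\longrightarrow&H^n(S^n;\ZZ)\\[2pt]
{\scriptstyle\theta_E}\big\downarrow&&\big\downarrow\\[2pt]
\pi_{-n}\Phi(E)&\longrightarrow&H^n(S^n;\ZZ/2).
\end{array}
\]
The top map is an isomorphism. Indeed, $\dim E=n$, so $K_{-n}(E)=KH_{-n}(E)$ by the regularity in Theorem \ref{main}. Homotopy invariance and closed Mayer--Vietoris for $KH$ \cite{Wei89} give $KH(E)\simeq\lim_IKH(E_I)\simeq K(k)^{S^n}$. So there is a class $\gamma\in K_{-n}(E)$ with $\theta_E(\gamma)\neq0$.

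By naturality $\theta_{B_n}(\iota_*\gamma)$ maps to $\theta_E(\gamma)$, so $\pi_{-n}\Phi(B_n)\neq0$. By Lemma \ref{gtheory} and (\ref{fibre}), this group injects into $K_{-n-1}(B_n\la\eps\ra)$.
\end{proof}

We now recall Cohn's theory of modules over a free algebra $F$ on any set of generators \cite[Chapters 2 and 3]{Cohn}. Submodules of free modules are free, of well-defined rank. Hence finitely presented modules form an abelian category, and they carry an additive Euler characteristic $\chi(F^m/N)=m-\rk N$.

A finitely presented module $M$ is called \emph{torsion} if $\chi(M)=0$ and $\chi(N)\geq0$ for every finitely generated submodule $N$. Torsion modules are closed under kernels, cokernels and extensions, and they form an abelian category in which every object has finite length. A \emph{simple torsion module} is a simple object of this category. Left and right torsion modules are dual. In particular, the right cokernel of a square matrix is torsion, or simple torsion, if and only if its left cokernel is. Such a matrix is not a zero divisor on either side.

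Call a nonzero finitely presented module \emph{negative} if all its nonzero finitely presented quotients have $\chi<0$. We will kill the negative modules by inverting generic matrices. This is in the spirit of the embeddings into B\'ezout and principal ideal domains in \cite{Cohn68,CS}.

\begin{lemma}\label{generic}
Let $A$ be a free algebra, and let $P$ be an $m\times n$ matrix over $A$ with negative right cokernel. Let $Y=(y_{ij})$ be an $n\times m$ matrix of new variables, and put $A'=A*_kk\la Y\ra$. Then the right cokernel of $PY$ is a simple torsion $A'$-module.
\end{lemma}
\begin{proof}
Grade $G=(A')^m$ by degree in $Y$, so that $G_0=A^m$ and $G_{j+1}=G_j\otimes_kkY\otimes_kA$. Given a submodule $N\subset G$, let $N_j\subset G_j$ be the $A$-module of degree $j$ components of elements of $N$ of degree $\leq j$. The quotient
\[
Q_{j+1}=N_{j+1}/(N_j\otimes kY\otimes A)
\]
is a submodule of the free $A$-module $(G_j/N_j)\otimes kY\otimes A$, so it is free. Choose bases of $N_0,Q_1,Q_2,\dots$ and lift them to $N$. Their leading terms form an $A'$-basis of $\bigoplus N_j$, so the lifts form an $A'$-basis of $N$.

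Let $p_i$ be the columns of $P$, and let $v_j=\sum_ip_iy_{ij}$ be the columns of $PY$. Suppose $N$ is finitely generated and contains $v_1,\dots,v_m$. Then $N_0$ has finite rank, and there are two cases.

If every $p_i$ lies in $N_0$, then $A^m/N_0$ is a quotient of $\coker P$. So either $N=G$, or $\rk N\geq\rk N_0>m$.

Otherwise the classes $\sum_i\bar p_i\otimes y_{ij}$ of the $v_j$ are $k$-linearly independent in $(G_0/N_0)\otimes kY$. They span a direct summand of $(G_0/N_0)\otimes kY\otimes A$, and hence of $Q_1$. So $v_1,\dots,v_m$ are part of a basis of $N$. Either they span $N$, or $\rk N>m$.

The span of the $v_j$ has $N_0=0$, and $P\neq 0$, so it falls under the second case. It is therefore a proper submodule of rank $m$. Thus $\coker(PY)$ is nonzero with $\chi=0$, and all its nonzero proper finitely generated submodules have $\chi>0$.
\end{proof}

\emph{The construction.} Let $F_0$ be the free product of the differential algebras $B_n$, $n\geq1$. Given $F_s$, form $F_{s+1}$ as follows. For every matrix $P$ over $F_s$, of size $m\times n$ say, freely adjoin the entries of four new $n\times m$ matrices $Y,Y',U,U'$, with
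\[
\sigma Y=Y',\quad\sigma Y'=Y,\quad\sigma U=-U',\quad\sigma U'=-U,\qquad\delta Y=U,\quad\delta Y'=U',\quad\delta U=\delta U'=0.
\]
The union $F=\bigcup F_s$ is a differential algebra, and it is free as an algebra. Each $B_n$ is a retract of $F$ as a differential algebra: use the maps $B_{n'}\to k$ for $n'\neq n$, and send all the new variables to zero. By Proposition \ref{free},
\begin{equation}\label{nonzero}
K_{-i}(F\la\eps\ra)\neq0\qquad\text{for all }i\geq2.
\end{equation}

Define a set $\Sigma$ of square matrices over $F$. For each pair $(s,P)$ as above, include $PY$ and $\sigma(PY)$ if the right cokernel of $P$ over $F$ is negative. Include $YP$ and $\sigma(YP)$ if its left cokernel over $F$ is negative. The first case forces $n>m$ and the second forces $m>n$, so they do not overlap. Thus each $C\in\Sigma$ is the product of a matrix over some $F_s$ with a block of variables of $F_{s+1}$ that belongs to $C$ alone. Call $s$ the \emph{stage} of $C$, and let $Z_C$ be the right cokernel of $C$.

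Each $Z_C$ is a simple torsion module. To see this for $C=PY$, let $A$ be the free algebra on the generators of $F$ outside $Y$. The cokernel of $P$ over $A$ is negative, since base change to $F$ is faithfully exact and preserves $\chi$. So Lemma \ref{generic} applies. For $C=YP$ use the lemma for left modules together with duality. For the remaining matrices apply the automorphism $\sigma$.

\begin{lemma}\label{bricks}
The modules $Z_C$, $C\in\Sigma$, are pairwise nonisomorphic. The $F\la\eps\ra$-modules $\tilde Z_C=Z_C\otimes_FF\la\eps\ra$ have division rings of endomorphisms, and $\Hom(\tilde Z_{C'},\tilde Z_C)=0$ for $C'\neq C$.
\end{lemma}
\begin{proof}
Let $C\neq C'$, with the stage of $C$ at least that of $C'$. The endomorphism of $F$ that kills the block of $C$ and fixes all other generators sends $C$ to $0$ and fixes $C'$. Base change along it makes $Z_C$ a nonzero free module and leaves $Z_{C'}$ torsion. So $Z_C\not\cong Z_{C'}$.

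For any $C,C'$ we have $\Hom(\tilde Z_{C'},\tilde Z_C)=\Hom_F(Z_{C'},\tilde Z_C)$, and there is an exact sequence of $F$-modules
\[
0\to Z_C\to\tilde Z_C\to Z_{\sigma C}\to0.
\]
By Schur's lemma it remains to show that, for $C'=\sigma C$, every map $Z_{C'}\to\tilde Z_C$ lands in $Z_C$.

Such a map is given by a matrix $u+v\eps$, with $u,v$ square matrices over $F$, such that $(u+v\eps)C'$ is a right multiple of $C$. Since $\eps C'=C\eps+\delta C'$, this means
\[
vC=Cw_1,\qquad uC'+v\,\delta C'=Cw_0
\]
for some matrices $w_0,w_1$ over $F$. Let $\varphi$ be the endomorphism of $F$ that kills the blocks of both $C$ and $C'$ and fixes the other generators. The second equation gives $\varphi(v)\varphi(\delta C')=0$.

By the Leibniz rule, $\varphi(\delta C')$ is obtained from $C$ or $C'$ by replacing its block of variables with one of the blocks $U,U'$. So it is the image of $C$ or $C'$ under an automorphism of $F$, and is not a zero divisor. Hence $\varphi(v)=0$.

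By the first equation, $v$ induces an endomorphism of $Z_C$. After base change along $\varphi$ it becomes the zero endomorphism of a nonzero free module. So it is not invertible, and by Schur's lemma it is zero. Thus $v$ is a right multiple of $C$, and the map lands in $Z_C$.
\end{proof}

Let $F\to T$ be the universal ring map that makes every matrix in $\Sigma$ invertible. Let $\cS$ be the category of torsion modules whose composition factors are among the $Z_C$. Objects of $\cS$ are killed by $-\otimes^{\mathbb L}_FT$, and they have no nonzero maps to $T$-modules. We use the following description of Schofield \cite[Theorem 2.6]{Scho}.
\begin{itemize}
\item[($*$)] If $M$ is finitely presented and $\Hom(Z_C,M)=0$ for all $C\in\Sigma$, then $M\otimes_FT$ is a directed union of $F$-modules $M'\supset M$ with $M'/M\in\cS$.
\end{itemize}
We recall the reason. Put $M^0=M$. Let $M^{j+1}$ be the extension of a direct sum of copies of the $Z_C$ by $M^j$ that is classified by bases of the groups $\Ext^1(Z_C,M^j)$ over the division rings $\End(Z_C)$. On the union $M^\infty$ both $\Hom(Z_C,-)$ and $\Ext^1(Z_C,-)$ vanish, so $M^\infty$ is a $T$-module. The quotient $M^\infty/M$ is a directed union of objects of $\cS$. As $F\to T$ is a ring epimorphism, $M\otimes_FT=M^\infty\otimes_FT=M^\infty$.

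\begin{proposition}\label{noetherian}
For every nonzero $a\in T$, the modules $T/aT$ and $T/Ta$ have finite length. Hence $T$ is Noetherian of Krull dimension at most one on both sides.
\end{proposition}
\begin{proof}
The construction of $T$ is left--right symmetric, so we treat right modules. A negative module is the cokernel of a matrix $P$ over some $F_s$, and so it is a quotient of $Z_{PY}$. Therefore $-\otimes_FT$ kills all negative modules.

We claim that $S\otimes_FT$ is zero or simple for every simple torsion module $S$. We may assume $S\notin\cS$, so that ($*$) applies. Let $0\neq w\in S\otimes_FT$, and choose $S'\ni w$ as in ($*$). Then $S'$ is torsion. Let $N$ be the smallest torsion submodule of $S'$ containing $w$. It is a nonzero submodule of a $T$-module, so $N\notin\cS$. Since $S$ is the only composition factor of $S'$ outside $\cS$, and occurs once, we get $S'/N\in\cS$.

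By minimality of $N$, every finitely generated $N'$ with $w\in N'\subsetneq N$ has $\chi(N')>0$. So $N/wF$ is zero or negative. It follows that $(S'/wF)\otimes_FT=0$, which says that $w$ generates $S'\otimes_FT=S\otimes_FT$. This proves the claim. By right exactness, $M\otimes_FT$ has finite length for every torsion module $M$.

Now let $0\neq a\in T$. By ($*$) choose $F\subset M\subset T$ with $a\in M$ and $M/F\in\cS$. Then $\chi(M)=1$. For a nonzero finitely generated submodule $N\subset M$ we have
\[
\chi(N)=\chi(N\cap F)+\chi(N/(N\cap F)),
\]
and both terms are nonnegative. If both vanished, $N$ would embed in $M/F$ as a torsion submodule. It would then be a nonzero object of $\cS$ inside $T$, which is impossible. So $\chi(N)\geq1$. In particular the cyclic module $aF$ has $\chi=1$, and $M/aF$ is torsion. Therefore $T/aT=(M/aF)\otimes_FT$ has finite length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
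The set $\Sigma$ is stable under $\sigma$, so $\sigma$ extends to $T$. The ring map
\[
F\to M_2(T),\qquad a\mapsto\begin{pmatrix}\sigma a&\delta a\\0&a\end{pmatrix}
\]
takes values in upper triangular matrices and inverts $\Sigma$ there. So $\delta$ extends to $T$ as well. A twisted derivation of $T$ that vanishes on $F$ is zero, and hence $T$ is a differential algebra. Put $R=T\la\eps\ra$. It is free of rank two over $T$ on each side. By Proposition \ref{noetherian}, $R$ is Noetherian of Krull dimension at most one on both sides.

We compare $R$ with $R_0=F\la\eps\ra$. The module $\tilde Z_C$ is perfect, being resolved by the matrix $C$ over $R_0$. Since $C$ is invertible over $R$, we have $\operatorname{RHom}_{R_0}(\tilde Z_C,R)=0$. By ($*$), the quotient $R/R_0=(T/F)\otimes_FR_0$ is a directed union of iterated extensions of the $\tilde Z_C$. So $R_0\to R$ is the localization of the object $R_0\in D(R_0)$ away from the $\tilde Z_C$, and its derived endomorphism ring is $R$. Let $\mathcal T$ be the thick subcategory generated by the $\tilde Z_C$. By the Neeman--Thomason theorem \cite{Nee}, $\Perf(R)$ is the idempotent completion of $\Perf(R_0)/\mathcal T$. We get a fibre sequence
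\[
K(\mathcal T)\to K(R_0)\to K(R).
\]

By Lemma \ref{bricks} and Ringel's simplification \cite[1.2]{Rin}, the iterated extensions of the $\tilde Z_C$ form an exact abelian subcategory of $R_0$-modules in which every object has finite length. The category $\mathcal T$ consists of the bounded complexes with cohomology in this subcategory. It therefore has a bounded $t$-structure with Noetherian heart, and $K_{-i}(\mathcal T)=0$ for $i\geq1$ by \cite[Theorem 1.2]{AGH}. So $K_{-i}(R_0)\to K_{-i}(R)$ is injective for $i\geq 1$. By (\ref{nonzero}), $K_{-i}(R)\neq0$ for all $i\geq2$.

In particular $R$ is not Artinian on either side, so its Krull dimension is exactly one. If $ab=0$ for nonzero $a,b\in T$, then $aT$ would be a quotient of $T/bT$, and Proposition \ref{noetherian} would make $T$ and $R$ Artinian. So $T$ is a domain. It is hereditary because it is a universal localization of a hereditary ring \cite{BD}.
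\end{proof}

\end{document}
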